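\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LipSh}{LipSh}
\DeclareMathOperator{\LipPerSh}{LipPerSh}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Id}{Id}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Lipschitz Shadowing for Flows via Covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of two theorems of Palmer, Pilyugin and
Tikhomirov: a $C^1$ vector field on a closed manifold has Lipschitz
shadowing exactly when it is structurally stable, and it has
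Lipschitz periodic shadowing exactly when it is $\Omega$-stable. Both
directions of both theorems are obtained from one linear condition,
the absence of bounded trajectories of nonzero covectors that
annihilate the field. Rest points need no separate analysis.
\end{abstract}

\noindent{\bf Keywords:} Lipschitz shadowing; periodic shadowing;
structural stability; cotangent flow.\\
{\bf AMS subject classifications:} 37C50, 37D20.

\section{Introduction}

A flow has the shadowing property if each sufficiently accurate
approximate trajectory stays close to an exact one after a change of
time. The property is called Lipschitz if the distance and the
distortion of time are at most a constant multiple of the error. The
subject goes back to the work of Anosov and Bowen on hyperbolic sets;
see the books \cite{Palmer,PilBook,PilSakai}. Pilyugin \cite{Pil97}
proved that every structurally stable flow has Lipschitz shadowing.

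For diffeomorphisms, Pilyugin and Tikhomirov \cite{PT} showed that
Lipschitz shadowing in turn implies structural stability, and Osipov,
Pilyugin and Tikhomirov \cite{OPT} identified Lipschitz periodic
shadowing with $\Omega$-stability. Palmer, Pilyugin and Tikhomirov
\cite{PPT} established both results for flows. They first produce
bounded solutions of inhomogeneous variational equations and apply the
dichotomy theorems of Maizel$'$ and Pliss. They then exclude homoclinic
loops of rest points, obtain hyperbolicity from the theory of Sacker
and Sell \cite{SS}, and compute the tangent spaces of stable manifolds
by the implicit function theorem in a sequence space. The periodic
theorem has a separate proof, with a controllability theorem and a
comparison of indices near rest points. The converse implications rest
on \cite{Pil97} and on shadowing and expansivity near basic sets.

Here we prove the same two theorems without these steps, by working
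with covectors. A covector that annihilates the vector field does not
detect a change of time to first order. Pairing it with a shadowing
trajectory shows at once that its own trajectory cannot be bounded
(Lemma~\ref{lem:test}). A single compactness argument turns the absence
of such bounded trajectories into an estimate (Lemma~\ref{lem:est}).
This estimate gives ordinary and periodic shadowing by duality
(Lemma~\ref{lem:shad}). It also gives the hyperbolicity of the chain
recurrent set, including the isolation of the rest points
(Lemma~\ref{lem:hyp}). From hyperbolic theory we quote only the stable
manifold theorem and the classical descriptions of the two kinds of
stability, on which \cite{PPT} also relies.

Several ingredients are borrowed. The test pseudotrajectories in
Lemma~\ref{lem:test} come from \cite{PT,PPT}, and the idea of closing
them up by bounded corrections comes from \cite{PPT}. Our condition (Q)
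is a version for flows of the cotangent condition behind Ma\~n\'e's
characterization of Axiom~A diffeomorphisms with strong transversality
\cite{Mane}. On the nonsingular part of the chain recurrent set it
appears as an intermediate step in \cite{PPT}. Deducing hyperbolicity
from the absence of bounded trajectories is a classical theme
\cite{SS,CFS}, and normalizing at a maximum before passing to a limit
is a standard device in that subject. The linear operator in
Lemma~\ref{lem:shad} is of the kind used by Coomes, Ko\c{c}ak and Palmer
\cite{CKP}, and the iteration there is that of Graves \cite{Graves}.
For diffeomorphisms, Tikhomirov \cite{Tikh} derives both shadowing
properties from a different linear condition, a possibly discontinuous
splitting of the tangent spaces.

\section{Preliminaries}

Throughout, $M$ is a closed smooth Riemannian manifold, $X$ is a $C^1$
vector field on $M$, and $\phi_t$ is its flow. We fix $\nu\ge1$ with
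$\|D\phi_t\|\le\nu$ for $|t|\le1$. We write $\Omega$ for the
nonwandering set and $\Per$ for the set of periodic points, rest points
included.

\begin{defin}
A map $y:\RR\to M$, possibly discontinuous, is a
\emph{$d$-pseudotrajectory} if
$\dist(y(\tau+t),\phi_t(y(\tau)))\le d$ for all $\tau\in\RR$ and
$t\in[0,1]$. It is \emph{$\varepsilon$-shadowed} by a point $x$ if there
is an increasing homeomorphism $\alpha$ of $\RR$ with $\alpha(0)=0$
such that, for all $t$ and all $t'\ne t$,
\[
\left|\frac{\alpha(t')-\alpha(t)}{t'-t}-1\right|\le\varepsilon,
\qquad \dist(y(t),\phi_{\alpha(t)}(x))\le\varepsilon .
\]
\end{defin}

\begin{defin}
We write $X\in\LipSh$ (\emph{Lipschitz shadowing}) if, for some
$d_0,\LL>0$, each $d$-pseudotrajectory with $d\le d_0$ is
$\LL d$-shadowed by a point of $M$. We write $X\in\LipPerSh$
(\emph{Lipschitz periodic shadowing}) if, for some $d_0,\LL>0$, each
periodic $d$-pseudotrajectory with $d\le d_0$ is $\LL d$-shadowed by a
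point of $\Per$.
\end{defin}

These are the definitions of \cite{PPT}, and the two theorems of that
paper read as follows.

\begin{thm}\label{thm:1}
$X\in\LipSh$ if and only if $X$ is structurally stable.
\end{thm}

\begin{thm}\label{thm:2}
$X\in\LipPerSh$ if and only if $X$ is $\Omega$-stable.
\end{thm}

The chain recurrent set $\CR$ consists of the limits $\lim y^i(0)$,
where $y^i$ is a periodic $d_i$-pseudotrajectory and $d_i\to0$. It is
compact and invariant, and $\Per\subset\Omega\subset\CR$. Since $M$ is
compact, any given neighborhood of $\CR$ contains all periodic
$d$-pseudotrajectories with $d$ small enough. The definitions give
\begin{equation}\label{eq:dense}
X\in\LipPerSh\quad\Longrightarrow\quad \Cl\Per=\Omega=\CR .
\end{equation}

A compact invariant set is \emph{hyperbolic} if it carries a continuous
invariant splitting $T_xM=E^s_x\oplus\RR X(x)\oplus E^u_x$ such that
$D\phi_t|_{E^s}$ and $D\phi_{-t}|_{E^u}$ tend to zero uniformly and
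exponentially as $t\to+\infty$. \emph{Axiom A$'$} says that $\Omega$ is
the union of finitely many hyperbolic rest points and a compact
hyperbolic set without rest points in which closed trajectories are
dense. \emph{Strong transversality} says that the stable and unstable
manifolds of any two trajectories in $\Omega$ are transverse.

\begin{thmA}
{\rm(a)} $X$ is structurally stable if and only if it satisfies Axiom
A$'$ and strong transversality {\rm\cite{Robinson,Hayashi}}.

{\rm(b)} $X$ is $\Omega$-stable if and only if it satisfies Axiom A$'$
and $\Omega=\CR$ {\rm\cite{PughShub,Hayashi,FS}}.
\end{thmA}

Part (b) is often stated with the no-cycle condition in place of
$\Omega=\CR$. Under Axiom A$'$ the two are equivalent \cite{FS}: basic
sets are transitive, so the wandering trajectories of a cycle are chain
recurrent, while in the absence of cycles a filtration gives
$\CR=\Omega$.

The \emph{trajectory} of a covector $\xi\in T_x^*M$ is the family
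$\xi(t)\in T^*_{\phi_t(x)}M$ determined by
\[
\pr{\xi(t)}{D\phi_tv}=\pr{\xi}{v},\qquad v\in T_xM .
\]
Thus $|\xi(t+s)|\le\nu|\xi(t)|$ for $|s|\le1$, and $\pr{\xi(t)}{X}$ does
not depend on $t$. Put
\[
N_x=\{\xi\in T_x^*M:\ \pr{\xi}{X(x)}=0\}.
\]
This is a hyperplane if $X(x)\ne0$ and all of $T_x^*M$ otherwise. The
union of the $N_x$ is closed and invariant.

\begin{defin}
A compact invariant set $\Lambda$ satisfies \emph{condition} (Q) if
there is no nonzero $\xi\in N_x$, $x\in\Lambda$, with
$\sup_{t\in\RR}|\xi(t)|<\infty$.
\end{defin}

In Sec.~\ref{sec:3} we show that both properties in
Theorem~\ref{thm:1} are equivalent to (Q) on $M$. In Sec.~\ref{sec:4}
we show that both properties in Theorem~\ref{thm:2} are equivalent to
(Q) on $\CR$.

\section{The Lipschitz shadowing property}\label{sec:3}

For $h\in[1/2,1]$, an \emph{$(h,d)$-chain} is a sequence $y_k\in M$,
$k\in\ZZ$, with $\dist(\phi_h(y_k),y_{k+1})\le d$. A $(1,d)$-chain
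defines a $\nu d$-pseudotrajectory by
\begin{equation}\label{eq:interp}
y(t)=\phi_{t-k}(y_k),\qquad k\le t<k+1 .
\end{equation}
For an $(h,d)$-chain with $d$ small, and for small
$(v,s)\in T_{y_k}M\times\RR$, put
\[
G_k(v,s)=\exp_{y_{k+1}}^{-1}\phi_{h+s}(\exp_{y_k}v),\qquad
DG_k(0,0)(v,s)=A_kv+sY_{k+1}.
\]
The second formula defines the linear map $A_k$ and the vector
$Y_{k+1}\in T_{y_{k+1}}M$. The derivative $DG_k(v,s)$ depends
continuously on $(h,y_k,y_{k+1},v,s)$, and uniformly so by compactness.
If $d=0$, then $G_k(0,0)=0$, $A_k=D\phi_h(y_k)$ and $Y_k=X(y_k)$.

\begin{lem}\label{lem:test}
If $X\in\LipSh$, then there is $L>0$ such that
\begin{equation}\label{eq:sum}
\sum_{k=a+1}^{b}|\xi(k)|\le L\bigl(|\xi(a)|+|\xi(b)|\bigr)
\end{equation}
for all $p\in M$, $\xi\in N_p$ and integers $a<b$. Consequently $M$
satisfies {\rm(Q)}.
\end{lem}

\begin{proof}
Let $G_k$ and $A_k$ correspond to the $(1,0)$-chain $p_k=\phi_k(p)$.
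For $a<k\le b$ choose a unit vector $e_k\in T_{p_k}M$ with
$\pr{\xi(k)}{e_k}=|\xi(k)|$. Take any solution $w_a,\dots,w_b$ of
\begin{equation}\label{eq:w}
w_k=A_{k-1}w_{k-1}+e_k .
\end{equation}
Then
\begin{equation}\label{eq:pair}
\pr{\xi(b)}{w_b}-\pr{\xi(a)}{w_a}=\sum_{k=a+1}^b|\xi(k)| .
\end{equation}
These data stay fixed as $d\to0$. Put $y_k=\exp_{p_k}(dw_k)$ for
$a\le k\le b$, and continue this sequence in both directions by
iterating $\phi_{\pm1}$. By \eqref{eq:w} its jumps are at most
$d+o(d)$, so for small $d$ it is a $(1,2d)$-chain. The pseudotrajectory
\eqref{eq:interp} is therefore $2\nu\LL d$-shadowed by some point $x$,
with a change of time $\alpha$.

For $a\le k\le b$ write $\phi_{\alpha(k)}(x)=\exp_{p_k}v_k$ and
$s_k=\alpha(k+1)-\alpha(k)-1$. With $L=4\nu\LL$ and $d$ small we have
$|v_k-dw_k|\le Ld$ and $|s_k|\le Ld$. Hence, for $a\le k<b$,
\[
v_{k+1}=G_k(v_k,s_k)=A_kv_k+s_kX(p_{k+1})+o(d).
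\]
Since $\xi(k+1)$ annihilates $X$, it follows that
$\pr{\xi(b)}{v_b}-\pr{\xi(a)}{v_a}=o(d)$. Subtracting this from $d$
times \eqref{eq:pair}, we get
\[
d\sum_{k=a+1}^b|\xi(k)|\le Ld\bigl(|\xi(a)|+|\xi(b)|\bigr)+o(d),
\]
which proves \eqref{eq:sum}.

If $\xi(t)$ is bounded, then \eqref{eq:sum} shows that
$\sum_{k\in\ZZ}|\xi(k)|$ converges. So the right side of
\eqref{eq:sum} tends to zero as $a\to-\infty$ and $b\to+\infty$, and
$\xi=0$.
\end{proof}

\subsection{An estimate for sequences of covectors}

Given a chain $y_k$ and arbitrary covectors $\eta_k\in T^*_{y_k}M$, put
\[
r_k=|\eta_k-A_k^*\eta_{k+1}|+|\pr{\eta_k}{Y_k}| .
\]

\begin{lem}\label{lem:est}
Let $\Lambda$ satisfy {\rm(Q)}. There are $K,\delta>0$ and
$\theta\in(0,1)$ such that, for every $h\in[1/2,1]$, every
$(h,\delta)$-chain in the $\delta$-neighborhood of $\Lambda$ and every
bounded sequence $\eta_k$ of covectors along it,
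\begin{equation}\label{eq:est}
|\eta_j|\le K\sup_{k\in\ZZ}\theta^{|k-j|}r_k,\qquad j\in\ZZ .
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Then for each large $n$ the estimate fails, for some $h$,
$y_k$, $\eta_k$ and $j$, with $K=n$, $\delta=1/n$ and $\theta=1-1/n$.
The sequence $\theta^{|k-j|}|\eta_k|$ attains a positive maximum. After
shifting the indices and rescaling, we may assume that it does so at
$k=0$ and that $|\eta_0|=1$. For all $k$ we then have
\[
\theta^{|k-j|}|\eta_k|\le\theta^{|j|},\qquad
n\theta^{|k-j|}r_k\le|\eta_j|\le\theta^{|j|}.
\]
As $|k-j|\le|k|+|j|$, this gives $|\eta_k|\le\theta^{-|k|}$ and
$r_k\le\theta^{-|k|}/n$.

Let $n\to\infty$ along a subsequence on which $h$ and each $y_k$ and
$\eta_k$ converge. The limit is an $(h,0)$-chain in $\Lambda$ with
$|\eta_k|\le|\eta_0|=1$ and $r_k=0$ for all $k$. Thus
$\eta_0\in N_{y_0}$ and $\eta_0(kh)=\eta_k$. So $\eta_0$ has a bounded
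trajectory, contrary to (Q).
\end{proof}

\subsection{Condition (Q) implies shadowing}

\begin{lem}\label{lem:shad}
If $M$ satisfies {\rm(Q)}, then $X\in\LipSh$. If $\CR$ satisfies
{\rm(Q)}, then $X\in\LipPerSh$.
\end{lem}

\begin{proof}
Let $y$ be a $d$-pseudotrajectory. In the first case put $\Lambda=M$,
$h=1$ and $I=\ZZ$. In the second case $y$ has a period $\omega\ge1$; put
$\Lambda=\CR$, $n=\lceil\omega\rceil$, $h=\omega/n$ and $I=\ZZ/n\ZZ$.
In both cases $y_k=y(kh)$ is an $(h,d)$-chain indexed by $I$.
Lemma~\ref{lem:est} applies to it once $d$ is below a bound that does
not depend on $y$.

We look for a small zero of the map
\[
F(u)_{k+1}=v_{k+1}-G_k(v_k,s_k),\qquad u=(v_k,s_k)_{k\in I},
\]
where $\|u\|=\sup_k\max(|v_k|,|s_k|)$ and the values of $F$ also carry
the supremum norm. Note that $\|F(0)\|\le d$. The linear part of $F$,
\[
(\mathcal Du)_{k+1}=v_{k+1}-A_kv_k-s_kY_{k+1},
\]
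is the adjoint of the operator
\[
T\eta=\bigl(\eta_k-A_k^*\eta_{k+1},\,
-\pr{\eta_{k+1}}{Y_{k+1}}\bigr)_{k\in I}
\]
between the corresponding $\ell^1$ spaces, and
$\|T\eta\|_1=\sum_{k\in I}r_k$. Bound the supremum in \eqref{eq:est} by
the sum $\sum_{i\in\ZZ}\theta^{|i|}r_{j+i}$ and add over $j\in I$. This
gives
\[
\|\eta\|_1\le K_1\|T\eta\|_1,\qquad K_1=K(1+\theta)/(1-\theta).
\]
So for any bounded sequence $g_k\in T_{y_k}M$, the functional
$T\eta\mapsto\sum_{k\in I}\pr{\eta_k}{g_k}$ is well defined and has norm
at most $K_1\|g\|$. Its Hahn--Banach extension is a sequence $u$ with
\begin{equation}\label{eq:onto}
\mathcal Du=g,\qquad \|u\|\le K_1\|g\| .
\end{equation}

By the uniform continuity of $DG_k$, there is $\rho\in(0,1/4]$,
independent of $y$, such that $F-\mathcal D$ has Lipschitz constant at
most $1/(2K_1)$ on the ball $\|u\|\le\rho$. Assume that
$2K_1d\le\rho$. Starting from $u^0=0$, use \eqref{eq:onto} to choose
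$u^{i+1}$ with
\[
\mathcal D(u^{i+1}-u^i)=-F(u^i),\qquad
\|u^{i+1}-u^i\|\le K_1\|F(u^i)\| .
\]
Then $F(u^{i+1})=(F-\mathcal D)(u^{i+1})-(F-\mathcal D)(u^i)$. By
induction, $\|u^i\|\le2K_1d(1-2^{-i})$ and $\|F(u^i)\|\le2^{-i}d$. Hence
$u^i$ converges to a zero $u=(v_k,s_k)$ of $F$ with $\|u\|\le2K_1d$.

The points $x_k=\exp_{y_k}v_k$ satisfy $x_{k+1}=\phi_{h+s_k}(x_k)$. Let
$\alpha$ be the continuous function with $\alpha(0)=0$ and slope
$1+s_k/h$ on $[kh,(k+1)h]$. Its slopes differ from $1$ by at most
$4K_1d\le1/2$. For $t=kh+\tau$ with $0\le\tau\le h$ we have
$\phi_{\alpha(t)}(x_0)=\phi_{\tau+\tau s_k/h}(x_k)$. Comparing this
point successively with $\phi_\tau(x_k)$, $\phi_\tau(y_k)$ and $y(t)$,
we get
\[
\dist(\phi_{\alpha(t)}(x_0),y(t))\le|s_k|\max|X|+\nu|v_k|+d .
\]
Thus $x_0$ $\LL d$-shadows $y$, with $\LL$ independent of $y$ and $d$.
In the second case $\phi_{\alpha(\omega)}(x_0)=x_n=x_0$, so
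$x_0\in\Per$.
\end{proof}

\subsection{Hyperbolicity of the chain recurrent set}

\begin{lem}\label{lem:hyp}
If $\CR$ satisfies {\rm(Q)}, then $X$ satisfies Axiom A$'$ and
$\Omega=\CR$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shad} and \eqref{eq:dense}, $\Cl\Per=\Omega=\CR$. For
$x\in\CR$ consider the invariant families of subspaces
\begin{align*}
S_x&=\{\xi\in N_x:\ \xi(t)\text{ is bounded for }t\ge0\},\\
U_x&=\{\xi\in N_x:\ \xi(t)\text{ is bounded for }t\le0\},\\
B_x&=\{\xi\in T_x^*M:\ \xi(t)\text{ is bounded for }t\in\RR\}.
\end{align*}
By (Q), $B_x\cap N_x=0$ and $S_x\cap U_x=0$, so their sum is direct.

Apply \eqref{eq:est} along the chain $\phi_k(x)$. For $\xi\in S_x$, take
$\eta_k=\xi(k)$ for $k\ge0$ and $\eta_k=0$ for $k<0$. The only $r_k$
that can be nonzero is $r_{-1}\le\nu|\xi|$. For $\xi\in U_x$, keep the
terms with $k\le0$ instead; then only $r_0=|\xi|$ remains. For
$\xi\in B_x$, keep all terms; then $r_k=|\pr{\xi}{X}|$ for all $k$. With
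$K_2=\nu^2K$ we obtain
\begin{equation}\label{eq:three}
\begin{aligned}
|\xi(t)|&\le K_2\theta^{t}|\xi| &&(\xi\in S_x,\ t\ge0),\\
|\xi(-t)|&\le K_2\theta^{t}|\xi| &&(\xi\in U_x,\ t\ge0),\\
|\xi(t)|&\le K_2|\pr{\xi}{X}| &&(\xi\in B_x,\ t\in\RR).
\end{aligned}
\end{equation}
These inequalities pass to limits. Hence each of the three families is
closed in $T^*M$, and its dimension is upper semicontinuous in $x$.

We claim that
\begin{equation}\label{eq:split}
T_x^*M=S_x\oplus B_x\oplus U_x,\qquad x\in\CR .
\end{equation}
First let $\phi_\omega(x)=x$ with $\omega>0$. The linear map
$P\xi=\xi(\omega)$ preserves $N_x$, and by (Q) it has no eigenvalue of
modulus one there. So $N_x=S_x\oplus U_x$, which proves
\eqref{eq:split} if $X(x)=0$. If $X(x)\ne0$, then $D\phi_\omega(x)$
fixes $X(x)$, so $P$ also has the eigenvalue $1$. Thus $B_x\ne0$, and
\eqref{eq:split} holds because $N_x$ is a hyperplane. Since $\Per$ is
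dense in $\CR$, upper semicontinuity gives \eqref{eq:split} at every
point.

The three dimensions are upper semicontinuous and have constant sum,
so they are locally constant. Closed families of locally constant
dimension are continuous. Therefore the splitting \eqref{eq:split} is
continuous, and its projections are bounded. Also $N_x=S_x\oplus U_x$
everywhere, so $\dim B_x$ equals $0$ at rest points and $1$ at other
points. \emph{Hence the rest points form an open and closed subset of
$\CR$.}

Let $E^s_x$ and $E^u_x$ be the annihilators of $S_x\oplus B_x$ and
$B_x\oplus U_x$. The splitting dual to \eqref{eq:split} is
$T_xM=E^s_x\oplus\RR X(x)\oplus E^u_x$, and it is continuous and
invariant. Let $v\in E^s_x$ and $t\ge0$, and let $\eta'$ be the
$U$-component of a covector $\eta$ at $\phi_t(x)$. By \eqref{eq:three},
\[
|\pr{\eta}{D\phi_tv}|=|\pr{\eta'(-t)}{v}|\le K_2\theta^t|\eta'|\,|v| .
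\]
So $E^s$ is uniformly contracted, and the same argument applies to
$E^u$ in negative time. Thus $\CR$ is hyperbolic. In particular the
rest points are hyperbolic, hence finite in number. Their complement in
$\CR$ is compact and open in $\CR$, so closed trajectories are dense in
it.
\end{proof}

\subsection{Strong transversality}

Let $X$ satisfy Axiom A$'$. We recall the stable manifold theorem in
this setting \cite{HPPS,FH}. Every $x\in M$ lies on the strong stable
manifold of some $z\in\Omega$. Denote the tangent space of this manifold
at $x$ by $E^s_x$. These spaces are invariant and extend the bundle
$E^s$ over $\Omega$. The stable manifold of the trajectory of $z$ has
tangent space $E^s_x+\RR X(x)$ at $x$. Moreover:
\begin{itemize}
\item[(i)] $D\phi_tv\to0$ as $t\to+\infty$ for $v\in E^s_x$;
\item[(ii)] if $t_i\to+\infty$ and $\phi_{t_i}(x)\to q$, then
$q\in\Omega$ and $E^s_{\phi_{t_i}(x)}\to E^s_q$.
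\end{itemize}
Property (ii) holds because $\dist(\phi_t(x),\phi_t(z))\to0$ and the
local strong stable manifolds vary continuously in the $C^1$ topology.
Reversing time gives the spaces $E^u_x$. Strong transversality means
that
\begin{equation}\label{eq:st}
E^s_x+\RR X(x)+E^u_x=T_xM
\end{equation}
for every $x\in M$.

\begin{lem}\label{lem:st}
Let $X$ satisfy Axiom A$'$. A covector $\xi\in N_x$ has a bounded
trajectory if and only if it annihilates $E^s_x+E^u_x$. In particular,
$\Omega$ satisfies {\rm(Q)}, and $M$ satisfies {\rm(Q)} if and only if
strong transversality holds.
\end{lem}

\begin{proof}
If $\xi(t)$ is bounded for $t\ge0$ and $v\in E^s_x$, then
$\pr{\xi}{v}=\pr{\xi(t)}{D\phi_tv}\to0$ by (i). So $\xi$ annihilates
$E^s_x$. Likewise, a covector that is bounded for $t\le0$ annihilates
$E^u_x$.

Conversely, suppose that $\xi\in N_x$ annihilates $E^s_x$ but is
unbounded for $t\ge0$. Let $t_i$ maximize $|\xi(t)|$ on $[0,i]$. Then
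$t_i\to\infty$, and a subsequence of $\xi(t_i)/|\xi(t_i)|$ converges to
a unit covector $\eta\in N_q$ with $q\in\Omega$. By (ii), $\eta$
annihilates $E^s_q$. By the choice of $t_i$, we have $|\eta(t)|\le1$ for
$t\le0$, so $\eta$ also annihilates $E^u_q$. This is impossible, since
\eqref{eq:st} holds on $\Omega$. The same argument with time reversed
completes the proof of the first assertion. The remaining assertions
follow from it and \eqref{eq:st}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemmas~\ref{lem:test} and~\ref{lem:shad}, $X\in\LipSh$ if and only if
$M$ satisfies (Q). If $M$ satisfies (Q), then so does $\CR$, and
Lemmas~\ref{lem:hyp} and~\ref{lem:st} give Axiom A$'$ and strong
transversality. Conversely, these two properties imply (Q) on $M$ by
Lemma~\ref{lem:st}. Now apply Theorem~A(a).
\end{proof}

\section{Lipschitz periodic shadowing}\label{sec:4}

Only the periodic counterpart of Lemma~\ref{lem:test} is still missing.

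\begin{lem}\label{lem:per}
If $X\in\LipPerSh$, then $\CR$ satisfies {\rm(Q)}.
\end{lem}

\begin{proof}
We first prove \eqref{eq:sum}, with $L=4\nu\LL$, for $p\in\Per$ and
$\xi\in N_p$. Let $\phi_\omega(p)=p$ with $\omega>0$, and choose
$e_{a+1},\dots,e_b$ as in Lemma~\ref{lem:test}. We shall complete them
to a sequence for which \eqref{eq:w} has a finitely supported solution.

Let $W\subset T_pM$ be the set of all finite sums
\[
\sum_{k\notin(a,b]}D\phi_{-k}e_k,\qquad e_k\in T_{p_k}M,\quad |e_k|\le1 .
\]
This set is convex. If $W\ne T_pM$, then some nonzero $\eta\in T_p^*M$
is bounded above on $W$, that is,
$\sum_{k\notin(a,b]}|\eta(k)|<\infty$. Then $P^j\eta\to0$ as
$j\to\pm\infty$, where $P\eta=\eta(\omega)$. The covectors with this
property form a $P$-invariant subspace on which both $P^j$ and $P^{-j}$
tend to zero. Since $P^jP^{-j}=\Id$, this subspace is trivial, a
contradiction. Hence $W=T_pM$.

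We can therefore choose the remaining $e_k$, with $|e_k|\le1$ and only
finitely many nonzero, so that $\sum_{k\in\ZZ}D\phi_{-k}e_k=0$. Then
\[
w_k=D\phi_k\sum_{j\le k}D\phi_{-j}e_j
\]
solves \eqref{eq:w} for all $k$ and vanishes for large $|k|$. For small
$d$, the points $y_k=\exp_{p_k}(dw_k)$, $k\in\ZZ$, form a $(1,2d)$-chain.
Its pseudotrajectory \eqref{eq:interp} equals $\phi_t(p)$ for
$|t|\ge R$, with some $R>|a|+|b|$. Replace $\omega$ by a multiple larger
than $R+1$, and extend the restriction of $y$ to $[-\omega,\omega)$
periodically. No new jumps appear, so we get a periodic
$2\nu d$-pseudotrajectory that agrees with $y$ on $[a,b]$. It is
$2\nu\LL d$-shadowed, and the computation in Lemma~\ref{lem:test} gives
\eqref{eq:sum}.

Now let $p\in\CR\setminus\Per$. By \eqref{eq:dense}, $p$ is a limit of
periodic points $p^i$. Since $X(p)\ne0$, the spaces $N_{p^i}$ converge to
$N_p$, so \eqref{eq:sum} also holds for $\xi\in N_p$. As in
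Lemma~\ref{lem:test}, this implies (Q).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemmas~\ref{lem:per} and~\ref{lem:shad}, $X\in\LipPerSh$ if and only
if $\CR$ satisfies (Q). By Lemmas~\ref{lem:hyp} and~\ref{lem:st}, this
happens if and only if $X$ satisfies Axiom A$'$ and $\Omega=\CR$. Now
apply Theorem~A(b).
\end{proof}

\end{document}
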